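\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CPA}{\operatorname{CPA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\allowdisplaybreaks

\begin{document}
\title{The variational principle for noncommutative pressure\\ in exact $C^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be a unital completely positive map of a unital exact $C^*$--algebra. We prove that the approximation pressure of every self-adjoint element $a$ satisfies the variational principle $P_\theta(a)=\sup_\sigma\,[he_\sigma(\theta)+\sigma(a)]$, with no further hypothesis. Here $\sigma$ ranges over the invariant states, and $he_\sigma(\theta)$ is a variant of the local state approximation entropy of Choda and Kerr--Pinzari which equals the Kolmogorov--Sinai entropy for classical systems. The proof rests on a minimax theorem for completely positive approximations.

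It follows that pressure is always convex and subadditive, which answers a question of Kerr and Pinzari. It also follows that pressure and Voiculescu--Brown entropy are additive on a tensor product as soon as one factor satisfies the variational principle for the Sauvageot--Thouvenot entropy. Examples show that the earlier entropies cannot be used in general. The principle fails for the local state approximation entropy and for every invariant of the GNS system, and for the Connes--Narnhofer--Thirring entropy it fails even under asymptotic Abelianness.
\end{abstract}

\section{Introduction}

For a continuous self-map of a compact metric space, the variational principle of Walters \cite{W} expresses the topological pressure of a potential as the supremum, over the invariant measures, of entropy plus the integral of the potential. It requires no hypothesis on the map or on the potential. The purpose of this paper is to prove a noncommutative theorem of the same generality.

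The topological side of such a theorem has long been available. Voiculescu \cite{V} defined the topological entropy $ht(\theta)$ for nuclear $C^*$--algebras by means of completely positive approximations, and Brown \cite{B} extended it to exact $C^*$--algebras. The corresponding pressure $P_\theta(a)$ is due to Neshveyev and St\o rmer \cite{NS} in the nuclear case and to Kerr and Pinzari \cite{KP} in the exact case.

With the entropy of Connes, Narnhofer and Thirring (CNT) \cite{CNT} or of Sauvageot and Thouvenot \cite{ST} on the other side, the variational principle is known for several classes of systems. These include spin lattices \cite{M}, asymptotically Abelian AF systems with locality \cite{NS}, Cuntz--Krieger-type algebras with diagonal potentials \cite{PWY,KP} and, for $a=0$, certain free products \cite{BDS}. It fails for some binary shifts, which are far from being asymptotically Abelian \cite{NST}.

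Following Choda \cite{Ch}, Kerr and Pinzari also introduced a local state approximation entropy $hm_\sigma(\theta)$ and proved that $hm_\sigma(\theta)+\sigma(a)\le P_\theta(a)$. At the end of Sect.~3 of \cite{KP} they ask whether $P_\theta$ is convex or subadditive. Convexity also appears as a hypothesis in \cite[Prop.~2.7]{NS}. Since a supremum of free energies is convex, this question had to be answered before one could know that any entropy at all satisfies a general variational principle.

Our main result (Theorem \ref{main}) is that
\[
P_\theta(a)=\sup_\sigma\,\big[he_\sigma(\theta)+\sigma(a)\big]
\]
for every unital completely positive map $\theta$ of a unital exact $C^*$--algebra and every self-adjoint $a$. The \emph{empirical entropy} $he_\sigma(\theta)$, defined in Sect.~2, is built from the same local quantity as $hm_\sigma(\theta)$. The difference is that this quantity is evaluated at all states whose time averages are close to $\sigma$, and not only at extensions of $\sigma$. The device is familiar from Misiurewicz's proof of the classical theorem \cite{Mi}, from the work of Pfister and Sullivan \cite{PS}, and from sofic entropy \cite{KL}.

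The main difficulty lies elsewhere, and is dealt with in Sect.~3. Classically one produces a measure of large entropy by distributing mass over a separated set. Noncommutative pressure is an infimum over approximations, with no dual description by separated sets, so we argue in the opposite direction. We show that if each state admits an approximation of small free energy, then a single approximation has a small partition function (Theorem \ref{minimax}). The proof has three steps. The first converts entropy into the expectation of a central element. It borrows from quantum source coding the length observable of Schumacher and Westmoreland \cite{SW} and Hayashi and Matsumoto's idea of measuring length gently \cite{HM}. The second applies the matrix multiplicative weights method \cite{AK}. The third is a stopping rule which turns a bound in the mean into an operator inequality.

In Sect.~4 we deduce the variational principle and the convexity and subadditivity of pressure. We also show that for binary shifts and noncommutative toral automorphisms the topological entropy equals Choda's entropy of the trace.

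In Sect.~5 we prove that the empirical entropy majorizes the Sauvageot--Thouvenot entropy and reduces to the Kolmogorov--Sinai entropy in the classical case. We then obtain the tensor product formula for pressure when one factor satisfies the Sauvageot--Thouvenot variational principle and the other is arbitrary. The argument of \cite[Cor.~3.7]{NS} needs such a hypothesis on both factors.

The last section explains why a new entropy is needed. We construct an automorphism of finite positive topological entropy whose only invariant state is a character. This rules out $hm_\sigma$ and every entropy computed in the GNS representation. We also show that the theorem of Neshveyev and St\o rmer does not extend to all asymptotically Abelian nuclear systems.

\section{Pressure and empirical entropy}

Throughout, $\A\subset B(\cH)$ is a unital exact $C^*$--algebra and $\theta:\A\to\A$ is a unital completely positive (u.c.p.) map. On a finite-dimensional $C^*$--algebra $\B$ we write $\Tr$ for the trace with value $1$ on minimal projections, $\rank\B=\Tr1$, and $S(\rho)$ for the entropy of a state $\rho$. Spectral projections are written $1_J(y)$, and composition of maps is denoted by juxtaposition.

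For a finite set $F\subset\A$ and $\delta>0$, let $\CPA(F,\delta)$ be the set of triples $(\phi,\psi,\B)$ such that $\B$ is finite-dimensional, $\phi:\A\to\B$ and $\psi:\B\to B(\cH)$ are u.c.p., and $\|\psi\phi(x)-x\|\le\delta$ for $x\in F$. It is nonempty by exactness. Using Arveson's extension theorem, \emph{we always regard $\phi$ as defined on all of $B(\cH)$}. For a self-adjoint $h\in\A$ and a state $\omega$ on $B(\cH)$, put
\begin{gather*}
rcp(F,\delta)=\inf\rank\B,\qquad Z(h,F,\delta)=\inf\Tr e^{\phi(h)},\\
cpe(\omega,F,\delta)=\inf S(\omega\psi),
\end{gather*}
the infima being taken over $\CPA(F,\delta)$. We shall also use the maximal local free energy
\[
V(h,F,\delta)=\sup_\omega\,\big[cpe(\omega,F,\delta)+\omega(h)\big].
\]

For a finite set $\Omega\subset\A$ and a self-adjoint $a\in\A$ set $\Omega^{(n)}=\bigcup_{j=0}^{n-1}\theta^j(\Omega)$ and $a^{(n)}=\sum_{j=0}^{n-1}\theta^j(a)$. The pressure and the local state approximation entropy of an invariant state $\sigma$ are defined in \cite{KP} by
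\begin{align*}
P_\theta(a)&=\sup_{\Omega,\delta}\,\limsup_n\frac1n\log Z(a^{(n)},\Omega^{(n)},\delta),\\
hm_\sigma(\theta)&=\sup_{\omega|_\A=\sigma}\,\sup_{\Omega,\delta}\,\limsup_n\frac1n\,cpe(\omega,\Omega^{(n)},\delta),
\end{align*}
and $ht(\theta)=P_\theta(0)$. These do not depend on the representation. Pressure satisfies $P_\theta(a+t1)=P_\theta(a)+t$ for real $t$, and it does not increase on passing to invariant subalgebras \cite[Props.~2.1, 3.1, 3.3, 4.2]{KP}.

Suppose that $\mathcal S\subset\A$ has dense linear span. Since $\theta$ is a linear contraction, for each $(\Omega,\delta)$ there are a finite set $\Omega_1\subset\mathcal S$ and $\delta_1>0$ with $\CPA(\Omega_1^{(n)},\delta_1)\subset\CPA(\Omega^{(n)},\delta)$ for all $n$. Thus in all suprema over $(\Omega,\delta)$, here and below, we may assume $\Omega\subset\mathcal S$.

For a state $\omega$ on $B(\cH)$ we denote by $\omega_{[n]}=\frac1n\sum_{j=0}^{n-1}\omega\theta^j$ its time average, which is a state on $\A$.

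\begin{definition}\label{def}
For a $\theta$--invariant state $\sigma$ on $\A$ set
\[
he_\sigma(\theta,\Omega,\delta)=\inf_U\,\limsup_n\frac1n\sup\big\{cpe(\omega,\Omega^{(n)},\delta):\omega_{[n]}\in U\big\},
\]
where $U$ ranges over the weak$^*$ neighbourhoods of $\sigma$ in the state space of $\A$. The empirical entropy of $\sigma$ is $he_\sigma(\theta)=\sup_{\Omega,\delta}he_\sigma(\theta,\Omega,\delta)$.
\end{definition}

The first proposition follows by the arguments of \cite[Props.~4.2, 4.14]{KP}.

\begin{proposition}\label{easy}
The empirical entropy does not depend on the faithful unital representation of $\A$. Moreover $0\le hm_\sigma(\theta)\le he_\sigma(\theta)$, and for every self-adjoint $a$,
\[
he_\sigma(\theta)+\sigma(a)\le P_\theta(a).
\]
\end{proposition}

\begin{proof}
Given faithful representations on $\cH_1$ and $\cH_2$, extend the identity of $\A$ to a u.c.p.\ map $\Upsilon:B(\cH_2)\to B(\cH_1)$. For a state $\omega$ on $B(\cH_1)$, the state $\omega\Upsilon$ has the same time averages, and $cpe(\omega,F,\delta)\le cpe(\omega\Upsilon,F,\delta)$. The first assertion follows by symmetry. The second holds because $\omega_{[n]}=\sigma$ when $\omega$ extends $\sigma$.

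If $a\in\Omega$ and $(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)$, the Gibbs inequality gives
\[
\log\Tr e^{\phi(a^{(n)})}\ge S(\omega\psi)+\omega\psi\phi(a^{(n)})\ge cpe(\omega,\Omega^{(n)},\delta)+n\,\omega_{[n]}(a)-n\delta .
\]
Taking $U=\{\rho:|\rho(a)-\sigma(a)|<\delta\}$ we get $P_\theta(a)\ge he_\sigma(\theta,\Omega,\delta)+\sigma(a)-2\delta$. Now enlarge $\Omega$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{compact}
For all $a$, $\Omega$ and $\delta$ there is an invariant state $\sigma$ such that
\[
\limsup_n\frac1nV(a^{(n)},\Omega^{(n)},\delta)\le he_\sigma(\theta,\Omega,\delta)+\sigma(a).
\]
\end{lemma}

\begin{proof}
Let $v$ be the left side. Choose $n_k\to\infty$ and states $\omega_k$, with time averages $\sigma_k=(\omega_k)_{[n_k]}$, such that $n_k^{-1}cpe(\omega_k,\Omega^{(n_k)},\delta)+\sigma_k(a)\to v$. Let $\sigma$ be a weak$^*$ cluster point of $(\sigma_k)$. It is invariant because $\|\sigma_k\theta-\sigma_k\|\le2/n_k$. Given $\epsilon>0$, every sufficiently small neighbourhood $U$ of $\sigma$ consists of states $\rho$ with $|\rho(a)-\sigma(a)|<\epsilon$, and it contains $\sigma_k$ for infinitely many $k$. Hence $he_\sigma(\theta,\Omega,\delta)\ge v-\sigma(a)-\epsilon$.
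\end{proof}

\section{A minimax theorem for completely positive approximations}

No dynamics is involved in this section. We fix a nonempty set $F\subset\A$ of at most $m$ self-adjoint contractions, a number $s\ge0$, and a positive element $h\in s\cdot\operatorname{conv}(F)$. Thus $\|h\|\le s$, and $\|\psi\phi(h)-h\|\le s\delta$ for $(\phi,\psi,\B)\in\CPA(F,\delta)$. For $0<\delta\le1$ we set
\[
\kappa(m,\delta)=\big(2\lceil2/\sqrt\delta\,\rceil+3\big)\log(2m+2).
\]
The Gibbs inequality shows that $\log Z(h,F,\delta)\ge V(h,F,\delta)-s\delta$. We shall prove the following converse.

\begin{theorem}\label{minimax}
For all $\epsilon,\delta\in(0,1]$ there is $\delta'\in(0,1]$, depending only on $\epsilon$ and $\delta$, such that
\[
\log Z(h,F,\delta)\le V(h,F,\delta')+2\epsilon L+4\log L+\kappa(m,\delta')+2,
\]
where $L=\lceil1+s+\log rcp(F,\delta')\rceil$.
\end{theorem}

By a \emph{block approximation} we mean a triple $(\phi,\psi,\B)$ together with a decomposition $\B=\bigoplus_i\B_i$ into nonzero ideals, called blocks, which need not be simple. Its \emph{length} is the central element
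\[
\ell=\bigoplus_i(\log\rank\B_i)1_{\B_i}.
\]
Note that $\Tr e^{-\ell}$ is the number of blocks.

\bigskip\noindent{\it 1.\ From entropy to length}\medskip

\begin{lemma}\label{length}
Let $0<\delta\le1$, let $R=rcp(F,\delta)$, and let $\omega$ be a state on $B(\cH)$. There is a block approximation $(\phi',\psi',\B')\in\CPA(F,3\delta)$ with at most $1+\log R$ blocks, each of rank at most $R$, whose length satisfies
\[
\omega\psi'(\ell)\le cpe(\omega,F,\delta)+\kappa(m,\delta).
\]
\end{lemma}

\begin{proof}
Choose $(\phi,\psi,\B)\in\CPA(F,\delta)$ such that $\rho=\omega\psi$ has entropy at most $cpe(\omega,F,\delta)+1$. Let $p_1,p_2,\dots$ be minimal projections with sum $1$ which diagonalize the density of $\rho$, ordered so that $\rho(p_i)$ is nonincreasing. Then $\rho(p_i)\le1/i$, and so $\sum_i\rho(p_i)\log i\le S(\rho)$.

Put $D=2m+2$ and $P_k=\sum_{i\le D^k}p_i$. Set $Q_{-1}=0$, and for $k\ge0$ let $Q_k\in\B$ be the supremum of $P_k$, $Q_{k-1}$ and the range projections of the elements $\phi(x)Q_{k-1}$, $x\in F$. Then $\Tr Q_k\le D^k+(m+1)\Tr Q_{k-1}$, so that $\Tr Q_k\le2D^k$ by induction. The projections $d_k=Q_k-Q_{k-1}$ have sum $1$. Since $\phi(x)$ is self-adjoint,
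\begin{equation}\label{tri}
d_k\phi(x)d_l=0\qquad(x\in F,\ |k-l|\ge2).
\end{equation}
The element $M=\sum_kk\,d_k$ satisfies
\[
M=\sum_{k\ge0}(1-Q_k)\le\sum_{k\ge0}(1-P_k)=\sum_i\lceil\log_Di\rceil\,p_i,
\]
and therefore $\rho(M)\le1+S(\rho)/\log D$.

We now measure $M$ coarsely. Let $w=\lceil2/\sqrt\delta\,\rceil$, let $g(t)=\cos(\pi t/2)$ for $|t|\le1$ and $g(t)=0$ otherwise, and put $g_j=g(M/w-j)$ for $j\ge0$. Then $\sum_jg_j^2=1$. Consecutive integers $k,k+1\ge0$ lie in a common interval $[jw,(j+1)w]$, whence
\[
\sum_jg\Big(\frac kw-j\Big)\,g\Big(\frac{k+1}w-j\Big)=\cos\frac\pi{2w}.
\]
By (\ref{tri}), for $y=\phi(x)$ with $x\in F$ we obtain
\begin{equation}\label{gentle}
\Big\|y-\sum_jg_jyg_j\Big\|=\Big(1-\cos\frac\pi{2w}\Big)\Big\|y-\sum_kd_kyd_k\Big\|\le\frac{\pi^2}{4w^2}\le\delta .
\end{equation}

The element $g_j$ is supported under the nonzero projection $q_j=Q_{(j+1)w}$, whose trace is at most $r_j=2D^{(j+1)w}$. Since $r_j\ge e^{j+1}$, the set $J=\{j\ge0:r_j\le R\}$ has at most $\log R$ elements. Choose $(\phi_0,\psi_0,\B_0)\in\CPA(F,\delta)$ of rank $R$, and define
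\begin{gather*}
\B'=\B_0\oplus\bigoplus_{j\in J}q_j\B q_j,\qquad \phi'(x)=\phi_0(x)\oplus\big(q_j\phi(x)q_j\big)_{j\in J},\\
\psi'\big(y\oplus(y_j)_{j\in J}\big)=\psi\Big(\sum_{j\in J}g_jy_jg_j+\sum_{j\notin J}g_j\,\phi\psi_0(y)\,g_j\Big).
\end{gather*}
These maps are u.c.p., and
\[
\psi'\phi'(x)=\psi\Big(\sum_jg_j\phi(x)g_j\Big)+\psi\Big(\sum_{j\notin J}g_j\,\phi\big(\psi_0\phi_0(x)-x\big)\,g_j\Big).
\]
By (\ref{gentle}) this is within $3\delta$ of $x$ for $x\in F$. Finally, $R<r_j$ for $j\notin J$, and $(j+1)w\le M+2w$ on the support of $g_j$. Hence
\begin{align*}
\omega\psi'(\ell)\le\sum_j\rho(g_j^2)\log r_j&\le\log2+(\rho(M)+2w)\log D\\
&\le S(\rho)+\log2+(2w+1)\log D,
\end{align*}
and the lemma follows because $1+\log2\le2\log D$.
\end{proof}

\bigskip\noindent{\it 2.\ One approximation for all states}\medskip

We next average the approximations belonging to different states. The point is to keep the number of terms small. For this we use matrix multiplicative weights (cf.\ \cite{AK}) inside a fixed approximation of minimal rank.

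\begin{lemma}\label{weights}
Let $0<\delta\le1$, $R=rcp(F,\delta)$ and $L=\lceil1+s+\log R\rceil$. There is a block approximation $(\phi,\psi,\B)\in\CPA(F,4\delta)$ with at most $L^4$ blocks, each of rank at most $R$, such that
\[
\psi\big(\ell+\phi(h)\big)\le V(h,F,\delta)+\kappa(m,\delta)+3s\delta+2 .
\]
\end{lemma}

\begin{proof}
Fix $(\phi_0,\psi_0,\B_0)\in\CPA(F,\delta)$ of rank $R$, and let $v$ be the minimum of $L$ and $V(h,F,\delta)+\kappa(m,\delta)+3s\delta$. We define $X_1,X_2,\ldots\in\B_0$ recursively. Let $\rho_t$ be the state on $\B_0$ with density proportional to $\exp(L^{-2}\sum_{i<t}X_i)$. Apply Lemma \ref{length} to $\omega_t=\rho_t\phi_0$ to obtain $(\phi_t,\psi_t,\B_t)$ with length $\ell_t$, and set
\[
X_t=\phi_0\psi_t\big(\ell_t+\phi_t(h)\big).
\]
Then $0\le X_t\le L$ and $\rho_t(X_t)\le cpe(\omega_t,F,\delta)+\kappa(m,\delta)+\omega_t(h)+3s\delta$. So $\rho_t(X_t)\le v$.

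Let $W_t=\Tr\exp(L^{-2}\sum_{i\le t}X_i)$, so that $W_0=R\le e^L$. We have $e^y\le1+(1+1/L)y$ for $0\le y\le1/L$. The Golden--Thompson inequality $\Tr e^{A+B}\le\Tr(e^Ae^B)$ therefore gives
\[
W_t\le W_{t-1}\,\rho_t\big(e^{X_t/L^2}\big)\le W_{t-1}\,e^{(v+1)/L^2}.
\]
With $k=L^3$ it follows that $L^{-2}\|\sum_{t\le k}X_t\|\le\log W_k\le L(v+2)$, that is, $\frac1k\sum_{t\le k}X_t\le v+2$.

Let $\B=\bigoplus_{t=1}^k\B_t$, with the blocks inherited from the $\B_t$, let $\phi=\bigoplus_t\phi_t$, and let
\[
\psi\big((y_t)_t\big)=\frac1k\sum_{t=1}^k\psi_0\phi_0\psi_t(y_t).
\]
This triple lies in $\CPA(F,4\delta)$ and has at most $L^4$ blocks, and $\psi(\ell+\phi(h))=\psi_0(\frac1k\sum_tX_t)\le v+2$.
\end{proof}

\bigskip\noindent{\it 3.\ A stopping rule}\medskip

Lemma \ref{weights} bounds $\psi(\ell+\phi(h))$, whereas the partition function calls for a bound on $\ell+\phi(h)$ itself. To pass from one to the other we iterate the map $\phi\psi$ and stop as soon as the length falls below a threshold, which is raised slowly.

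\begin{lemma}\label{stop}
For all $\epsilon,\eta>0$ there is $K\ge1$ with the following property. Let $E$ be a u.c.p.\ map of a finite-dimensional $C^*$--algebra $\B$, let $b,c\in\B$ be positive contractions with $c$ central, and let $v\in\mathbb R$. Suppose that
\[
\|E(b)-b\|\le1/K,\qquad E(c+b)\le v.
\]
Then there is a u.c.p.\ map $G:\B\to\B$ such that $\|G(y)-y\|\le K\|E(y)-y\|$ for all $y\in\B$ and
\[
\big\|G\big(1_{(v+\epsilon,\infty)}(c+b)\big)\big\|\le\eta .
\]
\end{lemma}

\begin{proof}
We may assume $0\le v\le2$. Fix positive integers $r$ and $k$ with $3/r\le\epsilon$ and $r(1-1/r)^k<\eta$. Let $f:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,2/r]$ and to $1$ on $[3/r,\infty)$. The element $y_0=f(c+b-v)$ majorizes the projection in the statement.

\emph{Step 1: the stopped map.} The central projections $e_i=1_{[0,i/r]}(c)$, $1\le i\le r$, satisfy
\begin{equation}\label{levels}
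ce_i\le\frac ir\,e_i,\qquad c\ge\frac ir(1-e_i),\qquad e_r=1 .
\end{equation}
Define completely positive maps by
\[
E_i(y)=E((1-e_i)y),\qquad\Sigma_i(y)=\sum_{j=0}^{k-1}E_i^jE(e_iy),\qquad T_i=E_1^k\cdots E_i^k,
\]
with $T_0=\mathrm{id}$, and set $G_0=\sum_{i=1}^rT_{i-1}\Sigma_i$. Since $E(e_iy)=E(y)-E_i(y)$,
\begin{equation}\label{tele}
\Sigma_i(y)+E_i^k(y)-y=\sum_{j=0}^{k-1}E_i^j\big(E(y)-y\big).
\end{equation}
Apply $T_{i-1}$ and sum over $i$. As $T_r=0$, the result is
\[
G_0(y)-y=\sum_{i=1}^r\sum_{j=0}^{k-1}T_{i-1}E_i^j\big(E(y)-y\big).
\]
Thus $G_0$ is u.c.p.\ and $\|G_0(y)-y\|\le rk\|E(y)-y\|$.

\emph{Step 2: the multiplicative case.} The maps of Step 1 are defined on any unital $C^*$--algebra with central projections $e_i$ satisfying (\ref{levels}). Suppose for the moment that $E$ is a normal u.c.p.\ map of a von Neumann algebra, and that $E(b)=b$, $E(b^2)=b^2$ and $E(c+b)\le v$. We claim that
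\begin{equation}\label{ideal}
G_0(y_0)\le r(1-1/r)^k .
\end{equation}
Since $b$ lies in the multiplicative domain of $E$, the map $E$ fixes the von Neumann algebra generated by $b$ pointwise and is a bimodule map over it. For $0\le i\le r$ let $z_i=1_{(v-(i-1)/r,\,\infty)}(b)$. Since $b=E(b)\le v$, we have $z_0=0$. For $i\ge1$, (\ref{levels}) gives
\[
E_i(z_i)=z_iE(1-e_i)z_i\le\frac ri\,z_iE(c)z_i\le\frac ri\,(v-b)z_i\le\frac{i-1}i\,z_i\le\Big(1-\frac1r\Big)z_i .
\]
Hence $T_i(z_i)\le(1-1/r)^k$. By (\ref{levels}) and the choice of $f$ we also have $e_iy_0\le e_iz_{i-1}$. Together with (\ref{tele}) this yields $\Sigma_i(y_0)\le\Sigma_i(z_{i-1})\le z_{i-1}$. Therefore $G_0(y_0)\le\sum_{i=1}^rT_{i-1}(z_{i-1})$, which proves (\ref{ideal}).

\emph{Step 3: reduction to the multiplicative case.} Put $M_N=\frac1N\sum_{j=0}^{N-1}E^j$. We claim that there is an $N$, depending only on $r$, $k$, $f$ and $\eta$, such that the conditions $\|E(b)-b\|\le1/N$ and $E(c+b)\le v$ imply $\|M_NG_0(y_0)\|\le\eta$. The lemma then follows with $G=M_NG_0$ and $K=N+rk$.

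Suppose not. For every $N$ choose a counterexample, and a state $\chi_N$ on its algebra with $\chi_NM_NG_0(y_0)>\eta$. Let $\C$ be the $C^*$--ultraproduct of these algebras along a free ultrafilter. We keep the symbols $E,b,c,e_i,v,y_0,G_0$ for the limiting objects. In $\C$ the relations (\ref{levels}) hold, $E(b)=b$ and $E(c+b)\le v$. The states $\chi_NM_N$ induce an $E$--invariant state $\chi$ on $\C$ with $\chi(G_0(y_0))\ge\eta$.

Extend $E$ normally to $\C^{**}$, and let $p\in\C^{**}$ be the supremum of the supports of all $E$--invariant states of $\C$. Every invariant state vanishes on the positive elements $E(1-p)$ and $E(b^2)-b^2$. Hence
\begin{equation}\label{supp}
pE(1-p)p=0,\qquad pE(b^2)p=pb^2p .
\end{equation}
We check that $p$ commutes with $b$. Let $\rho$ be an invariant state, with GNS representation $\pi_\rho$ and cyclic vector $\xi$, and let $\pi_\rho E=W^*\pi(\cdot)W$ be a Stinespring dilation. Then
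\[
\|\pi(b)W\xi-W\pi_\rho(b)\xi\|^2=\rho\big(E(b^2)-b^2\big)=0 .
\]
So $\rho(bE(y)b)=\rho(E(byb))=\rho(byb)$ for all $y\in\C$. The positive functional $\rho(b\cdot b)$ is thus invariant, and hence $\rho(b(1-p)b)=0$. As $\rho$ was arbitrary, $(1-p)bp=0$, as required.

Let $\Pi(y)=pyp$. By (\ref{supp}) and the Schwarz inequality, $\Pi E=\Pi E\Pi$. So $\Pi E$ restricts to a normal u.c.p.\ map $\bar E$ of $p\,\C^{**}p$, and $\Pi E=\bar E\Pi$. Since $p$ commutes with $b$, (\ref{supp}) shows that $\bar E$ fixes $bp$ and $(bp)^2$. Step 2 therefore applies to $\bar E$, $bp$, $cp$ and the $e_ip$. The map $\Pi$ intertwines the two stopped maps, because the $e_i$ are central, and it sends $y_0$ to the corresponding element of the corner. Hence
\[
\chi(G_0(y_0))=\chi(\Pi G_0(y_0))\le r(1-1/r)^k<\eta,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
Let $\eta=(\delta/6)^2$, let $K$ be given by Lemma \ref{stop} for $\epsilon$ and $\eta$, and choose $\delta'>0$ with $4(K+1)\delta'\le\delta/2$ and $3\delta'\le\epsilon$. Lemma \ref{weights} gives a block approximation $(\phi,\psi,\B)\in\CPA(F,4\delta')$ with $\ell\le L$, $\Tr e^{-\ell}\le L^4$ and
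\[
\psi(\ell+\phi(h))\le u:=V(h,F,\delta')+\kappa(m,\delta')+\epsilon L+2 .
\]
The map $E=\phi\psi$ satisfies $\|E\phi(x)-\phi(x)\|\le4\delta'\le1/K$ for $x\in F$. We may thus apply Lemma \ref{stop} with $c=\ell/L$, $b=\phi(h)/L$ and $v=u/L$. Let $G$ be the resulting map, $\psi_1=\psi G$, and
\[
p=1_{[0,\,u+\epsilon L]}\big(\ell+\phi(h)\big).
\]
Then $(\phi,\psi_1,\B)\in\CPA(F,\delta/2)$ and $\|\psi_1(1-p)\|\le\eta$. In particular $p\ne0$.

Choose any state $\chi$ on $p\B p$, and define u.c.p.\ maps by
\[
\phi_2(x)=p\phi(x)p,\qquad\psi_2(y)=\psi_1(y)+\chi(y)\psi_1(1-p)\quad(y\in p\B p).
\]
For a contraction $y\in\B$ the Schwarz inequality gives $\|\psi_1(y-pyp)\|\le2\sqrt\eta$. Since $2\sqrt\eta+\eta\le\delta/2$, we get $(\phi_2,\psi_2,p\B p)\in\CPA(F,\delta)$. As $\ell$ is central, $p$ commutes with $\phi(h)$, and
\[
\Tr_{p\B p}e^{\phi_2(h)}=\Tr\big(pe^{\phi(h)}\big)\le e^{u+\epsilon L}\Tr e^{-\ell}\le e^{u+\epsilon L}L^4 .\qedhere
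\]
\end{proof}

\bigskip\noindent{\it 4.\ An a priori bound for the rank}\medskip

The error term $2\epsilon L$ is harmless when the topological entropy is finite. For infinite entropy we need the following estimates.

\begin{lemma}\label{crude}
Let $0<\delta\le1$ and $u=V(0,F,\delta)+\kappa(m,\delta)+2$. Then
\begin{itemize}
\item[\rm(a)] $\log rcp(F,12\delta)\le2u+4\log\big(2+\log rcp(F,\delta)\big)$;
\item[\rm(b)] $\log\big(2+\log rcp(F,13\delta)\big)\le4u+\log m+\log\big(2+\log(3/\delta)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{weights} with $h=0$ and $s=0$, so that $L\le2+\log rcp(F,\delta)$ and $\psi(\ell)\le u$. The central projection $p=1_{[0,2u]}(\ell)$ satisfies $\psi(1-p)\le1/2$. Let $E=\phi\psi$ and $E_1(y)=E((1-p)y)$. Then $\|E_1\|\le1/2$, and we may define $G(y)=\sum_{j\ge0}E_1^jE(py)$. As in (\ref{tele}),
\[
G(y)-y=\sum_{j\ge0}E_1^j\big(E(y)-y\big).
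\]
So $G$ is u.c.p., $G(y)=G(py)$, and $\|G(y)-y\|\le2\|E(y)-y\|$. It follows that $(p\phi(\cdot),\psi G,p\B)\in\CPA(F,12\delta)$. The algebra $p\B$ consists of at most $L^4$ blocks of rank at most $e^{2u}$, which proves (a).

Each simple summand of $p\B$ is a matrix algebra $M_d$ with $d\le e^{2u}$. The components of the $\phi(x)$, $x\in F$, in this summand form a tuple of self-adjoint contractions. This tuple is a point in the unit ball of a real normed space of dimension at most $md^2$, the norm being the maximum of the operator norms. For each $d$ choose a maximal $\delta$--separated subset of the points which occur. It has at most $(3/\delta)^{md^2}$ elements. Keep only the chosen summands, and embed their direct sum unitally in $p\B$ by filling each discarded summand with a chosen one at distance at most $\delta$. This increases the error by at most $\delta$. Hence
\[
rcp(F,13\delta)\le e^{4u}(3/\delta)^{me^{4u}},
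\]
and (b) follows because $2+4u\le2e^{4u}$.
\end{proof}

\section{The variational principle}

\begin{theorem}\label{main}
Let $\A$ be a unital exact $C^*$--algebra, $\theta:\A\to\A$ a u.c.p.\ map, and $a\in\A$ a self-adjoint element. Then
\[
P_\theta(a)=\sup_\sigma\,\big[he_\sigma(\theta)+\sigma(a)\big],
\]
where $\sigma$ ranges over the $\theta$--invariant states. In particular $ht(\theta)=\sup_\sigma he_\sigma(\theta)$.
\end{theorem}

\begin{proof}
Denote the right side by $Q(a)$. By Prop.~\ref{easy} it remains to show that $P_\theta(a)\le Q(a)$. We may assume that $Q(a)$, and hence $Q(0)$, is finite. It suffices to consider nonempty sets $\Omega$ of self-adjoint contractions. Then Sect.~3 applies to $F=\Omega^{(n)}$ with $m=n|\Omega|$, and $\kappa(m,\delta)=O(\log n)$.

We first show that $ht(\theta)<\infty$. By Lemma \ref{compact}, $\limsup_n\frac1nV(0,\Omega^{(n)},\delta)\le Q(0)$ for every $\delta$. Lemma \ref{crude}(b) then gives
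\[
\limsup_n\frac1n\log\big(2+\log rcp(\Omega^{(n)},\delta)\big)\le4Q(0)
\]
for every $\delta$. Inserting this in Lemma \ref{crude}(a), we obtain $ht(\theta)\le18Q(0)<\infty$.

Adding a scalar, we may assume that $a$ is positive and nonzero. We may also assume that $a/\|a\|\in\Omega$. Given $\epsilon,\delta\in(0,1]$, apply Theorem \ref{minimax} with $F=\Omega^{(n)}$, $h=a^{(n)}$ and $s=n\|a\|$. The number $\delta'$ is independent of $n$, and the numbers $L=L_n$ satisfy $\limsup_nL_n/n\le\|a\|+ht(\theta)$. By Lemma \ref{compact},
\[
\limsup_n\frac1n\log Z(a^{(n)},\Omega^{(n)},\delta)\le Q(a)+2\epsilon\big(\|a\|+ht(\theta)\big).
\]
Let $\epsilon\to0$ and take the supremum over $\Omega$ and $\delta$.
\end{proof}

The first consequence answers the question of Kerr and Pinzari.

\begin{corollary}\label{convex}
The function $P_\theta$ is convex on the self-adjoint part $\A_{sa}$, and
\[
P_\theta(a+b)\le P_\theta(a)+P_\theta(b),\qquad a,b\in\A_{sa}.
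\]
If $\A$ is separable and $ht(\theta)<\infty$, then for all $a$ in a dense $G_\delta$ subset of $\A_{sa}$ there is a unique tangent functional to $P_\theta$ at $a$. It is an invariant state, and it is the weak$^*$ limit of every sequence of invariant states $\sigma_k$ with $he_{\sigma_k}(\theta)+\sigma_k(a)\to P_\theta(a)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $P_\theta$ is a supremum of $1$--Lipschitz affine functions with nonnegative constant terms. This gives convexity and subadditivity, and continuity when $ht(\theta)<\infty$. Generic uniqueness of the tangent functional is Mazur's theorem on continuous convex functions on separable Banach spaces. If $\sigma$ is a cluster point of a sequence $(\sigma_k)$ as in the statement, Prop.~\ref{easy} gives $P_\theta(a+b)\ge P_\theta(a)+\sigma(b)$ for all $b$. So $\sigma$ is tangent at $a$.
\end{proof}

For nuclear $\A$, Choda's entropy $hm^{\rm nuc}_\sigma(\theta)$ is defined like $hm_\sigma(\theta)$, but using only maps $\psi$ with range in $\A$ \cite{Ch,KP}. It is at most $ht(\theta)$, because $ht(\theta)$ can be computed with such maps \cite[Prop.~2.2]{KP}. The next corollary is an analogue of the fact that Haar measure has maximal entropy. It covers noncommutative toral automorphisms and all binary shifts, including those of \cite{NST}.

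\begin{corollary}\label{haar}
Let $\A$ be a twisted group $C^*$--algebra of a discrete Abelian group $\Gamma$, with canonical unitaries $w_g$ and canonical trace $\tau$. Let $\theta$ be an automorphism which permutes the $w_g$ up to scalars. Then $ht(\theta)=hm^{\rm nuc}_\tau(\theta)$.
\end{corollary}

\begin{proof}
Let $\gamma$ be the dual action of $\hat\Gamma$, and let $\Omega$ be a finite set of unitaries $w_g$. Suppose that $(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)$ and $\psi(\B)\subset\A$. Since $\Omega^{(n)}$ consists of eigenvectors of $\gamma$, each triple $(\phi\gamma_t^{-1},\gamma_t\psi,\B)$ also lies in $\CPA(\Omega^{(n)},\delta)$. For any state $\omega$ we have $\tau=\int_{\hat\Gamma}\omega\gamma_t\,dt$. By concavity of entropy,
\[
S(\tau\psi)\ge\int_{\hat\Gamma}S(\omega\gamma_t\psi)\,dt\ge cpe(\omega,\Omega^{(n)},\delta).
\]
Thus $he_\sigma(\theta)\le hm^{\rm nuc}_\tau(\theta)$ for every invariant state $\sigma$, and Theorem \ref{main} applies.
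\end{proof}

\section{Tensor products and classical systems}

Let $\vartheta$ be a u.c.p.\ map of a unital exact $C^*$--algebra $\C\subset B(\cH')$, and let $\tau$ be an invariant state. We recall the Sauvageot--Thouvenot entropy \cite{ST}, in the form used in \cite[Sect.~4]{KP}.

A stationary coupling consists of a unital commutative $C^*$--algebra $\D$, a unital endomorphism $\varsigma$ of $\D$, and a $\vartheta\otimes\varsigma$--invariant state $\lambda$ on $\C\otimes\D$ with first marginal $\tau$. Let $\mu$ be the second marginal and $\cP$ a finite partition of $1$ into projections of $\D$. Omitting terms of measure zero, here and below, put
\[
\tau_p=\mu(p)^{-1}\lambda(\,\cdot\otimes p),\qquad\varepsilon_\lambda(\cP)=\sum_{p\in\cP}\mu(p)S(\tau_p\|\tau)\le H_\mu(\cP),
\]
where $S(\cdot\|\cdot)$ is relative entropy. Then $h_\tau(\vartheta)$ is the supremum of
\[
h(\lambda,\cP)=h_\mu(\varsigma,\cP)-H_\mu(\cP)+\varepsilon_\lambda(\cP),
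\]
where $h_\mu(\varsigma,\cP)=\inf_n\frac1nH_\mu(\bigvee_{j<n}\varsigma^j\cP)$. It equals the CNT entropy for automorphisms of nuclear algebras \cite{ST}.

We shall use that relative entropy is jointly weak$^*$ lower semicontinuous and monotone under u.c.p.\ maps, and that entropy is strongly subadditive \cite{OP}. Tensor products are minimal.

\begin{proposition}\label{super}
For invariant states $\sigma$ of $(\A,\theta)$ and $\tau$ of $(\C,\vartheta)$,
\[
he_{\sigma\otimes\tau}(\theta\otimes\vartheta)\ge he_\sigma(\theta)+h_\tau(\vartheta).
\]
In particular, taking $\A=\mathbb C$, we have $he_\tau(\vartheta)\ge h_\tau(\vartheta)$.
\end{proposition}

\begin{proof}
Fix $\lambda$, $\cP$ and $\epsilon>0$. By lower semicontinuity there are a finite set $\Omega_0\subset\C$ and $\delta_0>0$ such that
\begin{equation}\label{lsc}
\sum_p\mu(p)S(\tau'_p\|\tau')\ge\varepsilon_\lambda(\cP)-\epsilon
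\end{equation}
whenever the states $\tau'_p,\tau'$ are within $\delta_0$ of $\tau_p,\tau$ on $\Omega_0$. Let $\Omega\subset\A$ be finite, $\delta\le\delta_0$, and $\Omega_1=(\Omega\otimes1)\cup(1\otimes\Omega_0)$.

Fix $n$ and a state $\omega$ on $B(\cH)$. For $\mathbf p=(p_0,\dots,p_{n-1})\in\cP^n$ write $\lambda(\,\cdot\otimes\prod_j\varsigma^j(p_j))=\mu(\mathbf p)\tau_{\mathbf p}$, with $\tau_{\mathbf p}$ a state. Extend the slice map $\mathrm{id}\otimes\tau_{\mathbf p}$ to a u.c.p.\ map $\Lambda_{\mathbf p}:B(\cH\otimes\cH')\to B(\cH)$, and set $\omega'=\sum_{\mathbf p}\mu(\mathbf p)\,\omega\Lambda_{\mathbf p}$. Then $\omega'_{[n]}=\omega_{[n]}\otimes\tau$.

Let $(\phi,\psi,\B)\in\CPA(\Omega_1^{(n)},\delta)$, $\rho_{\mathbf p}=\omega\Lambda_{\mathbf p}\psi$ and $\rho=\omega'\psi$. Each triple $(\phi(\,\cdot\otimes1),\Lambda_{\mathbf p}\psi,\B)$ lies in $\CPA(\Omega^{(n)},\delta)$. Hence
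\[
S(\rho)\ge cpe(\omega,\Omega^{(n)},\delta)+I,\qquad\text{where }I=S(\rho)-\sum_{\mathbf p}\mu(\mathbf p)S(\rho_{\mathbf p}).
\]
Let $\rho_{j,p}$ be the average of $\rho_{\mathbf p}$ conditional on $p_j=p$, and let $I_j=\sum_p\mu(p)S(\rho_{j,p}\|\rho)$. In the state $\bigoplus_{\mathbf p}\mu(\mathbf p)\rho_{\mathbf p}$, the conditional entropy of $\mathbf p$ given $\B$ is $H_\mu(\bigvee_{j<n}\varsigma^j\cP)-I$, and that of $p_j$ given $\B$ is $H_\mu(\cP)-I_j$. By strong subadditivity the former is at most the sum of the latter. Thus
\[
I\ge n\big(h_\mu(\varsigma,\cP)-H_\mu(\cP)\big)+\sum_{j=0}^{n-1}I_j .
\]
Put $\phi_j(y)=\phi(1\otimes\vartheta^j(y))$. By stationarity, $\lambda(\vartheta^j(y)\otimes\varsigma^j(p))=\mu(p)\tau_p(y)$. So $\rho_{j,p}\phi_j$ and $\rho\phi_j$ are within $\delta$ of $\tau_p$ and $\tau$ on $\Omega_0$. Monotonicity and (\ref{lsc}) give $I_j\ge\varepsilon_\lambda(\cP)-\epsilon$. We have shown that
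\[
cpe(\omega',\Omega_1^{(n)},\delta)\ge cpe(\omega,\Omega^{(n)},\delta)+n\big(h(\lambda,\cP)-\epsilon\big).
\]
Since tensoring with $\tau$ is weak$^*$ continuous on states, this implies
\[
he_{\sigma\otimes\tau}(\theta\otimes\vartheta,\Omega_1,\delta)\ge he_\sigma(\theta,\Omega,\delta)+h(\lambda,\cP)-\epsilon,
\]
and the proposition follows.
\end{proof}

\begin{theorem}\label{tensor}
Suppose that $b\in\C_{sa}$ satisfies $P_\vartheta(b)=\sup_\tau[h_\tau(\vartheta)+\tau(b)]$. Then for every u.c.p.\ map $\theta$ of a unital exact $C^*$--algebra $\A$ and every $a\in\A_{sa}$,
\[
P_{\theta\otimes\vartheta}(a\otimes1+1\otimes b)=P_\theta(a)+P_\vartheta(b).
\]
In particular, if $ht(\vartheta)=\sup_\tau h_\tau(\vartheta)$, then $ht(\theta\otimes\vartheta)=ht(\theta)+ht(\vartheta)$ for every $\theta$.
\end{theorem}

\begin{proof}
The inequality $\le$ holds without any hypothesis \cite[Prop.~3.5]{KP}. By Props.~\ref{easy} and \ref{super}, the left side is at least $he_\sigma(\theta)+\sigma(a)+h_\tau(\vartheta)+\tau(b)$. Take the supremum over $\sigma$ and $\tau$ and use Theorem \ref{main}.
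\end{proof}

The hypothesis holds for every $b$ in classical systems, and in separable asymptotically Abelian systems with locality, such as quantum spin chains \cite[Remark 2.3, Theorem 3.2]{NS}.

We now check that Theorem \ref{main} specializes to Walters' theorem.

\begin{proposition}
Let $T$ be a continuous self-map of a compact metric space $X$, let $\theta(f)=f\circ T$ on $C(X)$, and let $\mu$ be an invariant probability measure. Then $he_\mu(\theta)$ equals the Kolmogorov--Sinai entropy $h_\mu(T)$.
\end{proposition}

\begin{proof}
The diagonal coupling with $L^\infty(X,\mu)$ has $\varepsilon_\lambda(\cP)=H_\mu(\cP)$. So Prop.~\ref{super} gives $he_\mu(\theta)\ge h_\mu(T)$.

For the converse, represent $C(X)$ on $\ell^2(X)$. Given $\Omega$ and $\delta$, choose a finite Borel partition $\cP$ whose cells have $\mu$--null boundaries and such that each $f\in\Omega$ varies by at most $\delta$ on each cell. Write $\cP_n=\bigvee_{j<n}T^{-j}\cP$. A state $\omega$ on $B(\ell^2(X))$ defines a finitely additive probability $\nu$ on all subsets of $X$. Put $\nu_n=\frac1n\sum_{j<n}T^j_*\nu$.

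Let $\B$ be the span of the indicators of the nonempty cells of $\cP_n$, let $\psi$ be the inclusion, and let $\phi$ be evaluation at one point of each cell. This triple lies in $\CPA(\Omega^{(n)},\delta)$. For $q<n$ we obtain
\[
cpe(\omega,\Omega^{(n)},\delta)\le H_\nu(\cP_n)\le\frac nq\,H_{\nu_n}(\cP_q)+2q\log|\cP| .
\]
The second inequality is Misiurewicz's \cite{Mi}. It uses only subadditivity and concavity of entropy on finite partitions, and so holds for finitely additive $\nu$.

The indicator of each cell of $\cP_q$ lies between continuous functions with arbitrarily close $\mu$--integrals. Hence, given $\epsilon>0$, we have $H_{\nu_n}(\cP_q)\le H_\mu(\cP_q)+\epsilon$ whenever $\omega_{[n]}$ lies in a suitable neighbourhood of $\mu$. Thus $he_\mu(\theta,\Omega,\delta)\le\frac1qH_\mu(\cP_q)$, and we let $q\to\infty$.
\end{proof}

\section{Failure of the variational principle for the earlier entropies}

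\noindent{\it 1.\ A system whose only invariant state is a character}\medskip

\begin{theorem}\label{character}
For every $c\in(0,\infty)$ there is an automorphism $\theta$ of a unital AF algebra with $ht(\theta)=c$ whose only invariant state $\sigma$ is a character. Moreover $hm_\sigma(\theta)=hm_\sigma^{\rm nuc}(\theta)=h_\sigma(\theta)=0$.
\end{theorem}

The GNS system of $\sigma$ is that of the one-point space, whose topological entropy is zero. So no entropy which depends only on the GNS system can satisfy a general variational principle.

The lower bound for $ht(\theta)$ comes from a quantum expander estimate of the kind used by Pisier \cite{Pi}. Let $s_1,\dots,s_m$ be a symmetric generating set of $SL_3(\Z)$ containing the identity. By property (T) there is $\epsilon_0\in(0,1/2)$ such that $\|\frac1m\sum_i\pi(s_i)\|\le1-2\epsilon_0$ for every unitary representation $\pi$ without nonzero invariant vectors. Fix $\delta_0\in(0,1)$ with $2(1-\delta_0)^2>1+\sqrt{1-\epsilon_0}$. Let $e_{ii'}$, $0\le i,i'\le m$, be the matrix units of $M_{m+1}$.

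\begin{lemma}\label{expander}
Let $u_i=\pi(s_i)$, where $\pi$ is an irreducible unitary representation of dimension $N<\infty$. Let $\B$ be finite-dimensional and $\psi:\B\to M_{m+1}\otimes M_N$ u.c.p. Suppose that there are contractions $b_i,b_i'\in\B$ with
\[
\|\psi(b_i)-e_{i0}\otimes1\|\le\delta_0,\qquad\|\psi(b_i')-e_{i0}\otimes u_i\|\le\delta_0\qquad(1\le i\le m).
\]
Then $\rank\B>\epsilon_0N$.
\end{lemma}

\begin{proof}
Suppose that $R=\rank\B\le\epsilon_0N$. Regard $\B$ as a subalgebra of $M_R$ and put $c_i=b_i^*b_i'$. Let $X,Y$ be $R\times N$ matrices of Hilbert--Schmidt norm one. H\"older's inequality with exponents $4,2,4$ gives
\[
|\Tr(Y^*c_iXu_i^*)|\le\big\||X|u_i^*|Y|\big\|_1\le\big\||X|^{1/2}u_i^*|Y|^{1/2}\big\|_2=\Tr\big(u_i|X|u_i^*|Y|\big)^{1/2}.
\]
The invariant vectors of $\Ad\pi$ are the scalars, and $\Tr|X|,\Tr|Y|\le\sqrt R$. Hence
\[
\frac1m\sum_i\Tr\big(u_i|X|u_i^*|Y|\big)\le1-2\epsilon_0+\frac RN\le1-\epsilon_0 ,
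\]
and so $\|\sum_ic_i\otimes\bar u_i\|\le m\sqrt{1-\epsilon_0}$. The column $C=(b_i\otimes1+b_i'\otimes\bar u_i)_{i=1}^m$ therefore satisfies $\|C\|^2\le2m(1+\sqrt{1-\epsilon_0})$.

On the other hand, the image of $C$ under $\psi\otimes\mathrm{id}$ is within $2\delta_0\sqrt m$ of the column $(e_{i0}\otimes(1+u_i\otimes\bar u_i))_i$. The latter has norm $2\sqrt m$, since the $u_i\otimes\bar u_i$ have a common fixed vector. So $\|C\|^2\ge4m(1-\delta_0)^2$, contrary to the choice of $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
The quotients $SL_3(\Z/p\Z)$ provide irreducible representations $\pi_j$ of dimensions $N_j\to\infty$. Put $n_j=\lceil c^{-1}\log N_j\rceil$. Passing to a subsequence, assume $n_1\ge2$ and $n_{j+1}\ge4^{j+1}n_j$. Then the set of $t\in[0,1]$ with $\operatorname{dist}(n_jt,\Z)\le4^{-j}$ for all $j$ contains a Cantor set, and so carries a nonatomic probability measure $\nu$. Multiplication by $e^{2\pi\mathrm it}$ on $L^2(\nu)$ is a unitary $U$ without eigenvectors, and $\|U^{n_j}-1\|\to0$.

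Let $\cH_j=\mathbb C^{n_j}\otimes\mathbb C^{m+1}\otimes\mathbb C^{N_j}$, with basis $\xi_0,\dots,\xi_{n_j-1}$ in the first factor. Put $v_j=e_{00}\otimes1+\sum_{i=1}^me_{ii}\otimes\pi_j(s_i)$, and define a unitary $W_j$ on $\cH_j$ by
\[
W_j(\xi_k\otimes\zeta)=\xi_{k+1}\otimes\zeta\quad(k<n_j-1),\qquad W_j(\xi_{n_j-1}\otimes\zeta)=\xi_0\otimes v_j\zeta .
\]
Thus $W_j^{n_j}=1\otimes v_j$. In $\prod_jB(\cH_j)$ let $W=(W_j)_j$ and $f_{ii'}=(p_0\otimes e_{ii'}\otimes1)_j$, where $p_0$ is the projection onto $\mathbb C\xi_0$.

For a finite interval $I\subset\Z$, the elements $W^kf_{ii'}W^{-l}$ with $k,l\in I$ are matrix units in every coordinate with $n_j\ge|I|$. Together with $1$ and $\bigoplus_{n_j<|I|}B(\cH_j)$ they therefore span a finite-dimensional $C^*$--algebra $\D_I$, of rank $O(|I|^2e^{c|I|})$. These algebras increase with $I$, and $W\D_IW^*=\D_{I+1}$. Let $\D$ be the closure of their union, let $\K$ be the compact operators on $L^2(\nu)$, and set
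\[
\A=\K\otimes\D+\mathbb C1,\qquad\theta=\Ad(U\otimes W),
\]
acting on $L^2(\nu)\otimes\bigoplus_j\cH_j$.

An invariant state restricts on $\K\otimes1$ to a positive trace class operator commuting with $U$, and this operator must be zero. Since $\K\otimes1$ contains an approximate unit of $\K\otimes\D$, the only invariant state is the character $\sigma$ with kernel $\K\otimes\D$.

Let $\Omega$ consist of $1$ and finitely many elements $x\otimes y$ with $x$ of finite rank and $y\in\D_I$. Then $\Omega^{(n)}$ lies in a unital finite-dimensional subalgebra of rank $O(n^3e^{cn})$. Hence $ht(\theta)\le c$.

Conversely, let $p$ be the projection onto a unit vector $\xi\in L^2(\nu)$, and let $\Omega=\{p\otimes f_{i0}:1\le i\le m\}$. Compression to the subspace $\xi\otimes\xi_0\otimes\mathbb C^{m+1}\otimes\mathbb C^{N_j}$ sends
\[
p\otimes f_{i0}\mapsto e_{i0}\otimes1,\qquad\theta^{n_j}(p\otimes f_{i0})\mapsto|\langle U^{n_j}\xi,\xi\rangle|^2\,e_{i0}\otimes\pi_j(s_i).
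\]
By Lemma \ref{expander}, $rcp(\Omega^{(n_j+1)},\delta_0/2)\ge\epsilon_0N_j\ge\epsilon_0e^{c(n_j-1)}$ for large $j$. So $ht(\theta)=c$.

Since $\sigma$ is pure, all of its couplings are product states, and $h_\sigma(\theta)=0$. Finally let $F\subset\A$ be finite and $\delta>0$. Take $(\phi,\psi,\B)\in\CPA(F,\delta/2)$ with $\psi(\B)\subset\A$, and a projection $e\in\ker\sigma$ with $\|ex_0e-x_0\|\le\delta/2$ for all $x_0=x-\sigma(x)1$, $x\in F$. The maps
\[
\phi'=\phi\oplus\sigma,\qquad\psi'(y\oplus t)=e\psi(y)e+t(1-e)
\]
give a triple $(\phi',\psi',\B\oplus\mathbb C)\in\CPA(F,\delta)$ with $S(\sigma\psi')=0$. Thus $hm_\sigma(\theta)=hm_\sigma^{\rm nuc}(\theta)=0$.
\end{proof}

\bigskip\noindent{\it 2.\ An asymptotically Abelian system}\medskip

The next example follows the strategy of Narnhofer, St\o rmer and Thirring \cite{NST}, with anticommutation replaced by commutation phases which tend to $1$ very slowly.

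\begin{theorem}
There is an automorphism $\theta$ of a separable unital nuclear $C^*$--algebra $\A$ such that $\|[\theta^n(x),y]\|\to0$ as $|n|\to\infty$ for all $x,y\in\A$, there is a unique invariant state $\tau$, and $h_\tau(\theta)=0$ while $ht(\theta)=\infty$.
\end{theorem}

\begin{proof}
Fix $q\ne1$ of modulus one. Call a sequence of unitaries \emph{$q$--commuting} if $w_jw_k=qw_kw_j$ for $j<k$. We claim that, for each $\eta>0$, there is a bound on the length of a $q$--commuting sequence which admits a state $\rho$ with $|\rho(w_k)|\ge\eta$ for all $k$.

Otherwise an ultraproduct gives an infinite such sequence, and we may take $\rho$ to be the state of a unit vector $\xi$. Along a subsequence, $w_k\xi\to\zeta$ and $w_k^*\xi\to\zeta'$ weakly, with $\zeta\ne0$. Apply $\rho$ to the relation $w_kw_j^*=qw_j^*w_k$, and let $k\to\infty$ and then $j\to\infty$. This gives $\|\zeta'\|^2=q\|\zeta\|^2$, which is impossible.

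By the claim, for each $m\ge1$ there is $N_m$ such that
\begin{equation}\label{qcomm}
\frac1{N_m}\sum_{k=1}^{N_m}|\rho(w_k)|\le\frac1m
\end{equation}
for all states $\rho$ and all $q$--commuting $w_1,\dots,w_{N_m}$ with $q=e^{\mathrm is/m}$, $s\in\{1,\dots,m\}$. Put $n_1=1$ and $n_{m+1}=2(N_m+1)n_m$. Define $t:\Z\to\mathbb R$ by $t(\pm kn_m)=\pm1/m$ for $1\le k\le N_m$, and $t=0$ elsewhere.

Let $\A$ be the twisted group $C^*$--algebra of $\bigoplus_\Z\Z$ generated by unitaries $u_j$, $j\in\Z$, with $u_iu_j=e^{\mathrm it(j-i)}u_ju_i$. Let $\tau$ be its canonical trace and $\theta(u_j)=u_{j+1}$. The algebra is nuclear, and the system is asymptotically Abelian because $t$ vanishes at infinity.

Let $w=\prod_ju_j^{g_j}$ be a nontrivial monomial. Each point $kn_m$ of the support of $t$ is at distance at least $n_m/2$ from the rest of the support. So for large $m$ the unitaries $\theta^{kn_m}(w)$, $1\le k\le N_m$, are $q$--commuting with $q=\exp(\mathrm i\sum_jg_j^2/m)$. Applying (\ref{qcomm}) to the states $\rho\theta^l$, averaging over $l$, and letting $m\to\infty$, we obtain
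\[
\alpha_n:=\sup_\rho\frac1n\sum_{k<n}|\rho(\theta^k(w))|\to0 .
\]
Let $\lambda$ be a stationary coupling of any invariant state with $(\D,\varsigma,\mu)$, and let $f\in\D$. The norm is at most twice the numerical radius, so evaluation at the characters of $\D$ gives
\[
|\lambda(w\otimes f)|\le\Big\|\frac1n\sum_{k<n}\theta^k(w)\otimes\varsigma^k(f)\Big\|\le2\alpha_n\|f\|\to0 .
\]
Thus $\lambda=\tau\otimes\mu$. It follows that $\tau$ is the only invariant state and that $h_\tau(\theta)=0$.

The automorphism $\theta^{\rm op}$ of the opposite algebra has the same topological entropy as $\theta$. The unitaries $u_j\otimes u_j^{\rm op}$ commute, and they are independent and Haar distributed with respect to the product trace. They therefore generate a copy of $C(\mathbb T^\Z)$ on which $\theta\otimes\theta^{\rm op}$ acts as the shift. By monotonicity and tensor subadditivity, $\infty=ht(\theta\otimes\theta^{\rm op})\le2\,ht(\theta)$.
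\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} S. Arora and S. Kale, A combinatorial, primal-dual approach to semidefinite programs, \emph{J. ACM} \textbf{63} (2016), Art.~12.
\bibitem{B} N. P. Brown, Topological entropy in exact $C^*$--algebras, \emph{Math. Ann.} \textbf{314} (1999), 347--367.
\bibitem{BDS} N. P. Brown, K. Dykema and D. Shlyakhtenko, Topological entropy of free product automorphisms, \emph{Acta Math.} \textbf{189} (2002), 1--35.
\bibitem{Ch} M. Choda, A $C^*$--dynamical entropy and applications to canonical endomorphisms, \emph{J. Funct. Anal.} \textbf{173} (2000), 453--480.
\bibitem{CNT} A. Connes, H. Narnhofer and W. Thirring, Dynamical entropy of $C^*$--algebras and von Neumann algebras, \emph{Comm. Math. Phys.} \textbf{112} (1987), 691--719.
\bibitem{HM} M. Hayashi and K. Matsumoto, Quantum universal variable-length source coding, \emph{Phys. Rev. A} \textbf{66} (2002), 022311.
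\bibitem{KL} D. Kerr and H. Li, Entropy and the variational principle for actions of sofic groups, \emph{Invent. Math.} \textbf{186} (2011), 501--558.
\bibitem{KP} D. Kerr and C. Pinzari, Noncommutative pressure and the variational principle in Cuntz--Krieger-type $C^*$--algebras, \emph{J. Funct. Anal.} \textbf{188} (2002), 156--215. Numbering refers to arXiv:math/0010294.
\bibitem{Mi} M. Misiurewicz, A short proof of the variational principle for a $\Z_+^N$ action on a compact space, \emph{Ast\'erisque} \textbf{40} (1976), 147--157.
\bibitem{M} H. Moriya, Variational principle and the dynamical entropy of space translation, \emph{Rev. Math. Phys.} \textbf{11} (1999), 1315--1328.
\bibitem{NST} H. Narnhofer, E. St\o rmer and W. Thirring, $C^*$--dynamical systems for which the tensor product formula for entropy fails, \emph{Ergodic Theory Dynam. Systems} \textbf{15} (1995), 961--968.
\bibitem{NS} S. Neshveyev and E. St\o rmer, The variational principle for a class of asymptotically abelian $C^*$--algebras, \emph{Comm. Math. Phys.} \textbf{215} (2000), 177--196.
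\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use}, Springer, Berlin, 1993.
\bibitem{PS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007), 929--956.
\bibitem{PWY} C. Pinzari, Y. Watatani and K. Yonetani, KMS states, entropy and the variational principle in full $C^*$--dynamical systems, \emph{Comm. Math. Phys.} \textbf{213} (2000), 331--379.
\bibitem{Pi} G. Pisier, Quantum expanders and geometry of operator spaces, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 1183--1219.
\bibitem{ST} J.-L. Sauvageot and J.-P. Thouvenot, Une nouvelle d\'efinition de l'entropie dynamique des syst\`emes non commutatifs, \emph{Comm. Math. Phys.} \textbf{145} (1992), 411--423.
\bibitem{SW} B. Schumacher and M. D. Westmoreland, Indeterminate-length quantum coding, \emph{Phys. Rev. A} \textbf{64} (2001), 042304.
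\bibitem{V} D. Voiculescu, Dynamical approximation entropies and topological entropy in operator algebras, \emph{Comm. Math. Phys.} \textbf{170} (1995), 249--281.
\bibitem{W} P. Walters, A variational principle for the pressure of continuous transformations, \emph{Amer. J. Math.} \textbf{97} (1975), 937--971.
\end{thebibliography}

\end{document}
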